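# Limits to synchronization in large networks with age ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The propensity for synchronization is studied rigorously in large age ordered networks, where each node weights its younger neighbors by a factor $\epsilon$ relative to its older ones. On well connected networks the eigenratio tends to $1+\ln^2\epsilon/4\pi^2$, whatever the degrees and the ordering. On growing scale-free networks with any fixed number $m\ge2$ of links per new node, it is at least of order $\ln^2\epsilon$ for small $\epsilon$. A strong dominance of old-to-young couplings, known numerically to enhance synchronization at moderate sizes, therefore suppresses it in the thermodynamic limit. A bounded eigenratio is recovered if the oldest node is allowed to lead and $\epsilon$ is polynomially smaller than $N^{-1/2}$, and this exponent is sharp.

---

Neuronal assemblies, power grids and social groups all depend on their units keeping in step. The wiring of such systems is often scale free (SF): a few hubs coexist with many poorly connected nodes, as happens under growth by preferential attachment [1]. For identical units, the master stability function [2] reduces the propensity for synchronization (PFS) to the spectrum of a coupling matrix. One can then ask how the links should be weighted.

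Normalizing the input of each node already improves the PFS [3]. Hwang, Chavez, Amann and Boccaletti [4] went further and oriented the weights by age. In SF networks of 500 nodes, they found numerically that the PFS improves monotonically as couplings from older to younger nodes become dominant. Later work pointed the same way. Hierarchies with normalized inputs and no feedback are exactly optimal [5], and a different age based weighting, with real spectrum, approaches this optimum [6]. Optimal networks can, however, be very sensitive to perturbations [7]. For symmetric coupling, Sly and Yang [8] recently proved a size independent two-sided spectral gap in growing SF networks. We know of no corresponding analysis of the asymmetric model of Ref. [4].

In this Letter we give such an analysis and show that the monotonic improvement does not survive in large networks. We obtain *i)* the exact limiting spectrum for any topology and ordering whose symmetric spectrum is narrow, *ii)* a divergence of the eigenratio under strong ordering in sparse SF networks, and *iii)* the threshold exponent for the feedback below which a leader restores the PFS.

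Consider a connected network of $N$ nodes, numbered from the oldest, with $\mathcal A_{ij}$ links between $i$ and $j$, degrees $k_i$, and no self-links. The dynamics is

$$\dot{\mathbf x}_i=\mathbf F(\mathbf x_i)-\sigma\sum_jG_{ij}\mathbf H[\mathbf x_j],\tag{1}$$

with the coupling matrix of Ref. [4],

$$G=I-P,\qquad P_{ij}=\frac{\mathcal A_{ij}w_{ij}}{d_i},\qquad d_i=\sum_j\mathcal A_{ij}w_{ij}.\tag{2}$$

Here $w_{ij}=1$ for $j<i$, and $w_{ij}=\epsilon=(1+\theta)/(1-\theta)$ for $j>i$, where $-1<\theta<1$ is the asymmetry. We put $L=|\ln\epsilon|=2\,\mathrm{artanh}|\theta|$.

Order the eigenvalues of $G$ by their real parts, $0=\lambda_1<\lambda_2^r\le\dots\le\lambda_N^r$. A good PFS requires small values of $R=\lambda_N^r/\lambda_2^r$ and $M=\max_l|\mathrm{Im}\,\lambda_l|$. Since $\mathrm{tr}\,G=N$, we always have $\lambda_N^r\ge1$. Let $\alpha$ be the value of $\max_{l\ge2}|1-\lambda_l|$ at $\theta=0$. Our first result is deterministic.

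**Theorem 1.** *Take any network, any ordering and any $\theta\ne0$, and put*

$$\Lambda_q=\frac{2\pi\mathrm iq}{L+2\pi\mathrm iq}\quad(q\in\mathbb Z),\qquad \xi=4e^{2L}\alpha\,[4+\log_2(1/\alpha)].\tag{3}$$

*The spectrum of $G$ is covered by the closed discs of radius $\xi$ centered at the $\Lambda_q$ and at $1$. A disc centered at some $\Lambda_q$ that meets no other disc contains exactly one eigenvalue. Hence, at fixed $\theta$ as $\alpha\to0$,*

$$R=1+\Big(\frac{\mathrm{artanh}\,\theta}{\pi}\Big)^2+O(\xi),\qquad M=\max_q\frac{2\pi qL}{L^2+4\pi^2q^2}+o(1).\tag{4}$$

*Proof.* Reversing the order exchanges $\epsilon$ and $1/\epsilon$, so assume $\epsilon<1$. Let $K=\sum_ik_i$ and cut $[0,1]$ into consecutive intervals $I_i$ of length $k_i/K$. The kernel $\kappa=K\mathcal A_{ij}/k_ik_j$ on $I_i\times I_j$ satisfies $\|\kappa-1\|=\alpha$ as an operator on $L^2[0,1]$.

Let $\kappa^-(u,v)$ and $\mathcal V(u,v)$ be the restrictions of $\kappa$ and of $1$ to $v<u$. As in Ref. [9], split this triangle into $r$ generations of dyadic squares and $2^r$ small diagonal triangles. Squares of one generation occupy disjoint rows and columns, so each generation contributes at most $\alpha$ to $\|\kappa^--\mathcal V\|$. On a small triangle, $0\le\kappa^-\le\kappa$ bounds the norm of $\kappa^-$ by $\alpha+2^{-r}$, and that of $\mathcal V$ is at most $2^{-r}$. Taking $r=\lceil\log_2(1/\alpha)\rceil$ gives

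$$\|\kappa^--\mathcal V\|\le\eta:=\alpha[4+\log_2(1/\alpha)].$$

Put $W=\kappa^-+\epsilon(\kappa^-)^*$ and $W_\infty=\mathcal V+\epsilon\mathcal V^*$. The functions $\rho=W1$ and $\rho_\infty=W_\infty1=\epsilon+(1-\epsilon)u$ take values in $[\epsilon,1]$. Both $\|W-W_\infty\|$ and $\|\rho-\rho_\infty\|_2$ are at most $2\eta$.

The operator $\rho^{-1}W$ has the same nonzero spectrum as $P$, and we identify the two. The operator $P_\infty=\rho_\infty^{-1}W_\infty$ obeys $\|P_\infty f\|_\infty\le\epsilon^{-1/2}\|f\|_2$. Therefore

$$P-P_\infty=\rho^{-1}(W-W_\infty)+\rho^{-1}(\rho_\infty-\rho)P_\infty$$

has norm at most $4\eta\epsilon^{-3/2}$ in $L^2(du)$, and at most $\xi$ in $L^2(du/\rho_\infty)$.

For $z=2\pi\mathrm iq/L$ we have $\epsilon^z=1$, and integration gives $P_\infty\rho_\infty^z=\rho_\infty^z/(1+z)$. In the variable $-\ln\rho_\infty\in[0,L]$, these eigenfunctions are the Fourier basis of $L^2(du/\rho_\infty)$. Thus $I-P_\infty$ is normal in that space, with simple eigenvalues $\Lambda_q$.

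A perturbation of norm $\xi$ keeps the spectrum of a normal operator within distance $\xi$. The rank of the spectral projection of an isolated disc is constant along the segment from $P_\infty$ to $P$. Finally, $\mathrm{Re}\,\Lambda_1=4\pi^2/(L^2+4\pi^2)$ and $1\le\lambda_N^r\le1+\xi$, which gives Eq. (4). ∎

The $\Lambda_q$ lie on the circle $|\lambda-\frac12|=\frac12$. A related circle occurs for the dense mean matrix of cascade food webs [10]. Equation (4) involves neither the degrees nor the ordering, in agreement with the observation [4] that $M$ hardly depends on the topology. It applies, for instance, to Erdős–Rényi networks of mean degree at least $2\ln N$, for which $\alpha\to0$ [11].

We next turn to growing SF networks, using the sequential rule of Ref. [12]. Nodes 1 and 2 are joined by $m\ge2$ links. Each later node sends $m$ links in turn, each to an older node chosen in proportion to its current degree. This is the case $B=0$ of Ref. [4], with a smaller seed and with repeated links allowed. Below, "whp" means with probability tending to one as $N\to\infty$ at fixed $m$.

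Theorem 2.1 of Ref. [12] represents this network as follows. Take $\psi_1=1$ and independent $\psi_j\sim\mathrm{Beta}(m,(2j-3)m)$ for $j\ge2$. Put $S_k=\prod_{l=k+1}^N(1-\psi_l)$ and $\varphi_j=\psi_jS_j$. Call the $m$ outgoing links of a node its *ports*. Given $\psi$, the ports attach independently, and a port $g$ of node $k$ attaches to $j<k$ with probability

$$p_{gj}=\frac{\varphi_j}{S_{k-1}}=\psi_j\prod_{j<l<k}(1-\psi_l).\tag{5}$$

Whp, uniformly in $j$ and in $k\ge\ln N$,

$$S_k=(1+o(1))\sqrt{\frac kN},\qquad S_1\ge\frac{N^{-1/2}}{\ln N},\qquad j\psi_j\le\ln^2N,\qquad\sum_{j>k}\sqrt j\,\psi_j^2\le\frac C{\sqrt k},\tag{6}$$

with an absolute constant $C$. The first two bounds follow from Kolmogorov's inequality, since $\ln(1-\psi_j)$ has mean $-1/(2j)+O(j^{-2})$ and variance $O(j^{-2})$. The third follows from the exponential tails of $j\psi_j$, and the last from Chebyshev's inequality on dyadic blocks. From now on we condition on $\psi$ satisfying Eq. (6).

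**Corollary.** *For growing SF networks, Eq. (4) gives the limits in probability of $R$ and $M$ as first $N\to\infty$ and then $m\to\infty$. In particular, each fixed $\theta\neq0$ has whp a larger eigenratio than $\theta=0$ once $m$ is large enough.*

*Proof.* We must show that $\alpha$ is small for large $m$. Write $\mathrm{vol}X=\sum_{i\in X}k_i$ and $\mathcal A(X,Y)=\sum_{i\in X,j\in Y}\mathcal A_{ij}$. Butler's theorem [13] states that $\alpha\le C\beta[1+\ln(1/\beta)]$, with $C$ absolute, if all node sets satisfy

$$\big|\mathcal A(X,Y)-\mathrm{vol}X\,\mathrm{vol}Y/K\big|\le\beta\sqrt{\mathrm{vol}X\,\mathrm{vol}Y}.\tag{7}$$

We verify this for any fixed $\beta\in(0,1)$ and large $m$.

By Hoeffding's inequality and a union bound over $4^N$ pairs, the number of links sent from $X$ to $Y$ is whp always within $\sqrt mN$ of its conditional mean. Replacing $p_{gj}$ by $1/(2\sqrt{jk})$ changes that mean by at most $Cm\sqrt N\sum_j\sqrt j\,|\psi_j-1/(2j)|+o(N)$. This is whp $O(\sqrt mN)$, because the terms are independent and $\mathrm{Var}\,\psi_j\le1/(mj^2)$. Thus $\mathcal A(X,Y)=\omega(X)\omega(Y)+O(\sqrt mN)$, where $\omega(X)=\sum_{j\in X}\sqrt{m/(2j)}$. Taking for $Y$ all nodes identifies $\omega(X)$ with $\mathrm{vol}X/\sqrt K+O(\sqrt N)$. The left side of Eq. (7) is therefore $O(K/\sqrt m)$, with an absolute constant.

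For small sets, put $\zeta=\beta^2/8$, take $x_0\le\beta$ small in terms of $\zeta$, and let $m\ge30/\zeta$. We claim that whp every set $U$ of $s=xN\le x_0N$ nodes spans at most $2\zeta\,\mathrm{vol}U$ links. Let $\varphi'$ be the sum of $\varphi_j$ over the $j\le N/2$ in $U$.

- If $\varphi'\ge x^{3/4}$, then $U$ receives at least $mNx^{3/4}/4\ge ms/\zeta$ links from the younger half, except with probability $\exp(-mNx^{3/4}/16)$. It spans at most $ms$ links.
- If $\varphi'<x^{3/4}$, discard the at most $\zeta ms$ links sent by nodes $k\le\zeta s$. For the other senders, Eq. (6) gives $S_{k-1}\ge x^{0.55}$. The nodes of $U$ above $N/2$ carry total $\varphi$ at most $C\sqrt x$, by Cauchy–Schwarz. So each remaining link sent from $U$ falls in $U$ with probability at most $2x^{1/5}$. At least $\zeta ms$ of them do so with probability at most $2^{ms}(2x^{1/5})^{\zeta ms}\le x^{3s}$.

There are at most $(e/x)^s$ sets of size $s$, so the failure probabilities sum to $o(1)$. Since $\mathrm{vol}U\ge ms$, the claim follows.

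Now let $\mathrm{vol}X\le\mathrm{vol}Y$. If $\mathrm{vol}X\le\beta^2\mathrm{vol}Y$, Eq. (7) holds because both terms on its left lie in $[0,\mathrm{vol}X]$. Otherwise it follows from the claim, applied to $X\cup Y$, when $\mathrm{vol}Y\le x_0K/4$. In the remaining case it follows from the bound $O(K/\sqrt m)$. ∎

Our central result is that the growth of $R$ with $L^2$ does not need large degrees.

**Theorem 2.** *For every $m\ge2$ there are $\epsilon_0,C>0$ with the following property. If $0<\delta<1/2$ is fixed and $N^{-1/2+\delta}\le\epsilon\le\epsilon_0$, then whp*

$$\lambda_2^r\le\frac{C}{\delta L^2},\qquad R\ge\frac{\delta L^2}{C}.\tag{8}$$

This includes every fixed $\theta$ close enough to $-1$.

The mechanism is seen in the random walk with transition matrix $P$. The walk moves toward older nodes for about $L$ steps, until it meets a hub of degree about $1/\epsilon$. That hub listens largely to young nodes, so the walk is sent back. These cycles have length $L\pm O(\sqrt L)$ and sustain a weakly damped oscillation.

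Since $G$ is not normal, an approximate mode need not correspond to an eigenvalue. We therefore detect the oscillation in $\mathrm{tr}\,e^{-tG}$. Regeneration times are a classical tool for walks on trees [14], and were used for the symmetric SF walk in Ref. [8]. Traces of high powers were used to bound a second eigenvalue of random digraphs from below in Ref. [15]. Here all closed walks have nonnegative weight, so it suffices to count a convenient subfamily.

*Proof.* Constants $c,C>0$ depend only on $m$, and $L$ is large.

*i) A tree approximation.* Call the sender of a link the child and the receiver the parent. A step to a parent is a *descent*, and a step to a child an *ascent*. Put $h=\lfloor N^{\delta/2}\rfloor$ and $b=\lfloor\epsilon N\rfloor$. Labels $j\le h$ are *deep*. A link is *special* if its parent has label at most $b$ and its child has label above $b$.

Let $\Omega=m\sum_{k>b}1/S_{k-1}$, so that $mN\le\Omega\le3mN$. Then $\nu(g)=1/(\Omega S_{k-1})$ is a probability law on the ports of nodes $k>b$. For special links,

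$$p_{gj}=\Omega\varphi_j\,\nu(g).\tag{9}$$

Grow a labeled tree from a vertex $o$, whose port $g_0\sim\nu$ is joined to an auxiliary parent. A vertex with label $j>h$ has $m$ ports, and each unoccupied one gets a new parent according to Eq. (5). The vertex also receives an independent Poisson$(p_{gj})$ number of new children through each port $g$ of a younger label. A deep vertex instead gets $m$ new deep parents and Poisson$(m/\epsilon)$ new children, with ports drawn from $\nu$.

A label $j>h$ receives on average at most $3mN\varphi_j$ new children. If $j\le b$, it receives on average $\Omega\varphi_j$ special ones, and each new child is nonspecial with probability at most $3\sqrt\epsilon$.

Run the walk from $o$, with weight $1$ toward each parent and $\epsilon$ toward each child. Kill it at the time $D$ when it reaches the auxiliary parent. Probabilities average over both tree and walk. The number of children is revealed on arrival at a vertex, and a label is revealed only when its vertex is visited.

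Define $\Phi=1$ at the auxiliary parent. Moving away from it, multiply $\Phi$ by $1/12$ at each descent and by $3/4$ at each ascent. The inequalities

$$\tfrac43+\tfrac{m-1}{12}\le\tfrac{3m}4,\qquad12\epsilon+\tfrac m{12}\le\tfrac{3m}4$$

give $P\Phi\le\frac34\Phi$ at vertices reached by an ascent and by a descent, respectively. So $(4/3)^n\Phi(X_n)$ is a supermartingale along the walk $X_n$. Writing $|X_n|$ for the distance from the auxiliary parent, we obtain

$$\mathbb E[(4/3)^D;D<\infty]\le\tfrac34,\qquad\mathbb P(|X_n|\le n/10,\ D>n)\le e^{-n/30}.\tag{10}$$

A *trial* is an ascent along a special edge that has not been crossed before. By Eq. (9), an independent copy of the whole tree lies beyond that edge. The trial *succeeds* if the edge is never crossed again, which has probability at least $1/4$ by Eq. (10). Let $T$ be the time of the first successful trial.

*ii) The length of a cycle.* We show that, conditionally on $D=\infty$,

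$$\mathbb P(T>n)\le Ce^{-cn/L},\qquad\mathbb E(T-L)^4\le CL^2.\tag{11}$$

Suppose that the walk descends through an unused port of label $k$. Sample in advance the chain of ancestors that it follows if it keeps descending. By Eq. (5), the chain contains each label $h<j<k$ independently with probability $\psi_j$. So the number $J(y)$ of its labels above $y$ is a sum of independent indicators, with mean $\frac12\ln(k/y)+o(1)$ for $h\le y<k$.

Put $y_-=\epsilon^2N$ and $y_+=y_-e^{2\sqrt L}$. Call the motion *regular* while every step from a chain vertex is a descent, or a trial from a label at most $y_+$. By Eq. (6), regularity is broken by an ascent from a label above $y_+$ with probability at most

$$\sum_{j>y_+}\psi_j\,\epsilon\,(1+3N\varphi_j)\le Ce^{-\sqrt L}.$$

At lower labels, each of the first $3L$ steps is an ascent along a used edge with probability at most $3L\epsilon$. It is a new nonspecial ascent with probability at most $3\sqrt\epsilon$.

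Now condition a new chain vertex to have label at most $y_-$. Its label has law $\varphi_j/S_{k'}$ on $j\le k'$, for some $k'\ge h$, unless the previous vertex was deep. Since $\sum_{j\le k'}1/(6\sqrt{jN})\le S_{k'}/2$, with probability at least $1/2$ the vertex is deep or has $\varphi_j\ge1/(6\sqrt{jN})$. It then receives on average at least $m/(6\epsilon)$ special children. Its first step is thus a trial with probability at least $c$.

Together with Eq. (10), this gives exponential tails, with constants independent of $L$, for two quantities during regular motion. These are the number of visited chain vertices with label at most $y_-$, and the total time spent in trials before the first success. Hence, outside an event of probability $Ce^{-c\sqrt L}$, the motion stays regular until a successful trial. The time of that trial lies between $J(y_+)$ and $J(y_-)+\sqrt L\le3L$.

For the tail bound, start at any newly visited vertex. We claim that, with probability at least $c$, the walk uses only new edges until it makes a trial within $4L$ steps. Its first step uses a new edge with probability at least $1/2$, and there are three cases.

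- If the step is a descent, the preceding argument applies.
- If it is an ascent from a label at most $b$, it is a trial with probability at least $1/2$.
- If it is an ascent from $j>b$, the child's label has law proportional to $1/S_{k-1}$ on $k>j$. The child has on average at most $m\sum_{k>j}\varphi_k/S_{k-1}\le m/S_b$ children. It therefore ascends with probability at most $2\sqrt\epsilon$, and makes a new descent with probability at least $1/3$.

Make such attempts one after another, each beginning when the walk next sets a distance record. An attempt fails if it produces no trial, or if its trial is recrossed, say after $D'$ steps. A failure raises the record by at most $\Delta=1+4L+D'$, with $D'=0$ in the first case. By Eq. (10),

$$\mathbb E[e^{c'\Delta/L};\ \text{failure}\mid\text{past}]\le1-c'$$

for a small constant $c'$. The distance at which an attempt first succeeds thus has an exponential tail of scale $L$. The second inequality in Eq. (10) converts this into the tail bound in Eq. (11).

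Finally, the estimate of the third case, with $j=b$, shows that the first step from $o$ is an ascent with probability at most $2\sqrt\epsilon$. The label of $o$ exceeds $Ne^{-2\sqrt L}$ except with probability $Ce^{-\sqrt L}$. For such labels, $J(y_\pm)$ have means $L+O(\sqrt L)$ and fourth central moments $O(L^2)$. The tail bound and Cauchy–Schwarz control the exceptional events, and Eq. (11) follows.

*iii) Counting closed walks.* Let $f_n=\mathbb P(T=n\mid D=\infty)$ and $f(z)=\sum_nf_nz^n$. Equivalently, $f_n$ is the probability that the walk is alive, makes a trial at step $n$, and has recrossed all earlier trials.

Any surviving walk that ends with a trial at step $n$ splits, at its trials not recrossed, into blocks of this kind. Let $T_1$ be the length of the first block, and put $u_n=\mathbb E[T_1;\ D>n,\ \text{trial at step }n]$. Then $u_n\le n$ and

$$\sum_nu_nz^n=\frac{zf'(z)}{1-f(z)}.\tag{12}$$

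Call such a walk *generic* if the vertices visited before time $n$ have distinct labels, none of them deep. For $n\le\ln^4N$, nongeneric walks have total probability at most $N^{-\delta/4+o(1)}$, as we now check.

A new port of label above $N^\delta$ leads to a deep vertex with probability at most $2N^{-\delta/4}$. A label $j\in(h,N^\delta]$ is generated as a child with probability at most $CN^{(\delta-1)/2}$ per step. It is generated as a parent with $\varphi_j<N^{-\delta/4}/\sqrt{jN}$ with probability at most $3N^{-\delta/4}$ per step. Otherwise $\epsilon\Omega\varphi_j\ge mN^{\delta/4}$. Apart from a negligible Poisson deviation, each step from that vertex is then a descent with probability at most $2N^{-\delta/4}$. This bounds the visits to deep vertices.

As for repeated labels, a new parent has a prescribed label $v>h$ with probability at most $\psi_v\le\ln^2N/h$. A new child of $h<j\le N-\sqrt N$ has a prescribed label with probability at most $1/[S_j(N-j)]\le CN^{-1/2}$. A label $j>N-\sqrt N$ receives any new child with probability at most $N^{-1/2+o(1)}$. A union bound completes the check.

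Close a generic walk by replacing the port of its last edge with $g_0$. This gives a closed walk on the labels, whose edges form a graph with exactly one cycle. Its weight in the network is the product of the factors $w/d$ along it if all its links are present, and zero otherwise. Let $Z_n$ be the sum of these weights, each multiplied by $T_1$.

The factor $T_1$ counts the cyclic shifts by $0,\dots,T_1-1$ steps. All the resulting closed walks are distinct, because the shift is the time since the last ascent along a special link used exactly once. Hence $Z_n\le\mathrm{tr}\,P^n$.

To compute expectations, fix one or two walks of length at most $\ln^4N$ on nondeep nodes. The expected product of their weights is

$$\big(1+O(N^{-\delta/2+o(1)})\big)\prod_{g\ \mathrm{used}}p_{g,j(g)}\ \ \mathbb E\prod_{\mathrm{steps}}\frac wd,\tag{13}$$

where $j(g)$ is the prescribed parent of $g$. In the last expectation, the numbers of further children of the visited nodes $v$ are independent Poisson variables with means $\sum_gp_{gv}$.

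Indeed, write each $d_v^{-r}$ as $\int_0^\infty s_v^{r-1}e^{-s_vd_v}ds_v/(r-1)!$. The further children contribute $\prod_{g\ \mathrm{unused}}(1-x_g)$ in the network and $\prod_ge^{-x_g}$ in the Poisson model, where $x_g=\sum_vp_{gv}(1-e^{-\epsilon s_v})$. For a port of node $k$, Eq. (6) gives $x_g\le N^{o(1)}/\sqrt{hk}$. Both $\sum_gx_g^2$ and $\sum_{g\ \mathrm{used}}x_g$ are thus at most $N^{o(1)}/h$, uniformly in the $s_v$. This proves Eq. (13).

On the tree, a walk with prescribed labels and ports has probability given by the same Poisson expression, times the initial factor $\nu(g_0)$. Summing over the port of the final trial from $j$ gives $\Omega\varphi_j$. By Eq. (9), these two factors combine into $p_{g_0j}$, the factor of the closing link. Therefore

$$|\mathbb EZ_n-u_n|\le N^{-\delta/4+o(1)}.$$

*iv) Concentration.* Take $c\delta L^2\ln N\le t\le\frac12\ln^4N$ and put

$$Z=\sum_{t/2\le n\le2t}\frac{e^{-t}t^n}{n!}Z_n,\qquad u(t)=\sum_n\frac{e^{-t}t^n}{n!}u_n.$$

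By Eq. (13), pairs of walks with no common node contribute at most $(\mathbb EZ)^2+N^{-\delta/2+o(1)}$ to $\mathbb EZ^2$. For an intersecting pair $\gamma,\gamma'$, shift $\gamma'$ to start at a common node. This costs a factor $N^{o(1)}$.

Suppose first that $\gamma'$ closes no new cycle. By Eq. (13), it may be treated as a walk on $\gamma$ with Poisson trees attached. On that graph, put $\Phi=1$ at the cycle vertices whose two cycle edges both lead to parents, and $\Phi=3/4$ at the other cycle vertices. Extend $\Phi$ outward as before. At the former vertices, no neighbor has $\Phi$ above $3/4$. At the latter, $P\Phi\le\frac34\Phi$ follows from

$$1+\tfrac{m-1}{12}+\tfrac43\epsilon\le\tfrac{3m}4,\qquad\tfrac m{12}+\tfrac83\epsilon\le\tfrac{3m}4.$$

So $P\Phi\le\frac34\Phi$ everywhere, and the return probability is at most $(3/4)^{t/2}\le N^{-\delta}$.

If $\gamma'$ closes a new cycle, stop it just before it first does so. The remaining steps have total weight at most one. The new link joins two visited nodes, so there are $N^{o(1)}$ choices for it, each of probability at most $\ln^2N/h$. Its presence only lowers the other weights. The stopped walks of a given length have total probability at most one on the graph just described.

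Intersecting pairs thus contribute at most $N^{-\delta/2+o(1)}\mathbb EZ$. Since $\mathbb EZ\le Ct$, we get $\mathrm{Var}\,Z\le N^{-\delta/2+o(1)}$. The omitted Poisson tails in $n$ are $O(N^{-\delta})$. By Chebyshev's inequality, whp

$$\mathrm{tr}\,e^{-tG}\ge Z\ge u(t)-2N^{-\delta/5}.\tag{14}$$

*v) The slow oscillation.* Let $\tau$ be a sum of $T$ independent unit exponential variables, where $T$ has law $f_n$. Put $Q(\lambda)=\mathbb Ee^{\lambda\tau}=f(1/(1-\lambda))$. By Eq. (11), $\tau$ has mean $\mu=L+O(\sqrt L)$ and variance $V\in[\mu,CL]$. Its fourth central moment is $O(L^2)$, and $\mathbb Ee^{c\tau/L}\le C$. For $|\lambda|=O(1/L)$ and $\mathrm{Re}\,\lambda=O(1/L^2)$, Taylor's formula and Hölder's inequality give

$$Q(\lambda)=\exp\big[\mu\lambda+\tfrac12V\lambda^2+O(L^{-3/2})\big].\tag{15}$$

Put $a=2\pi^2V/\mu^3$, which is of order $L^{-2}$. By Eq. (12) and Cauchy's formula,

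$$u(t)=\frac1{2\pi\mathrm i}\oint_{|1-\lambda|=1+2a}e^{-t\lambda}\frac{Q'(\lambda)}{Q(\lambda)-1}\,d\lambda.$$

Consider the cap of this disc where $\mathrm{Re}\,\lambda\le2a$. In it $|\mathrm{Im}\,\lambda|\le\sqrt{8a}$, so Eq. (15) applies. It shows that every solution of $Q=1$ in the cap has the form

$$\lambda=2\pi\mathrm iq/\mu+aq^2+O(L^{-5/2}),$$

which forces $q\in\{0,\pm1\}$. Rouché's theorem on discs of radius $L^{-9/4}$ gives exactly one simple solution for each such $q$. These solutions are $0$, $\lambda_*$ and $\bar\lambda_*$. They do lie in the cap, since $|Q|<1$ when $|1-\lambda|>1$.

Replace the arc of the cap by its chord. On the chord, either $\mu\,\mathrm{Im}\,\lambda$ is at least $1/L$ away from $2\pi\mathbb Z$, or $\ln|Q|=\mu a(2-q^2)+O(L^{-3/2})$ for an integer $q$. In both cases $|Q-1|\ge c/L$. On the remaining arc $|Q-1|\ge a$. On both, $|Q'|\le CL$. Hence

$$u(t)=1+2\,\mathrm{Re}\,e^{-t\lambda_*}+O(L^3e^{-2at}).\tag{16}$$

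Choose for $t$ the first multiple of $2\pi/\mathrm{Im}\,\lambda_*$ beyond $\delta\ln N/(10a)$. Then $e^{-t\lambda_*}$ is real and at least $N^{-\delta/9}$, while $e^{-2at}\le N^{-\delta/5}$. Equations (14) and (16) give, whp,

$$1+N^{-\delta/9}\le\mathrm{tr}\,e^{-tG}\le1+Ne^{-t\lambda_2^r}.$$

Thus $\lambda_2^r\le11a/\delta$, which proves Eq. (8). ∎

It remains to see how much feedback the optimum of Ref. [5] tolerates. In Eq. (2) the oldest node has only younger neighbors, so its total input is one however small $\epsilon$ is. Let us allow it to lead, by normalizing it like all other nodes:

$$G_{1j}=-\frac{\epsilon\mathcal A_{1j}}{m+\epsilon k_1}\quad(j>1),\qquad G_{11}=\frac{\epsilon k_1}{m+\epsilon k_1}.$$

**Theorem 3.** *With this first row, Theorem 2 still holds. If instead $\epsilon\le N^{-1/2-\delta}$ for a fixed $\delta>0$, then whp $|1-\lambda_l|\le e^{-\delta/(9m)}$ for all $l\ge2$. In particular $R\le\coth[\delta/(18m)]$, a bound that tends to one as $\delta$ grows.*

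*Proof.* Node 1 is deep, so the proof of Theorem 2 never uses its row. Moreover $\mathrm{tr}\,G\ge N-1$ still gives $\lambda_N^r\ge1$.

By Eqs. (5) and (6) and Chernoff's bound, whp all degrees are at most $N^{1/2+o(1)}$. Every step is then an ascent with probability at most $N^{-\delta+o(1)}$. Also $\sum_j\psi_j\le1-\ln S_1\le\ln N$. The expected number of descending paths with $\ell=\lceil8m\ln N\rceil$ links is therefore at most $N(m\ln N)^\ell/\ell!=o(1)$.

So whp a walk without ascents reaches node 1 within $\ell$ steps and stays there. Let $\Pi$ be the matrix with ones in its first column and zeros elsewhere. Then $\|P^\ell-\Pi\|_\infty\le N^{-\delta+o(1)}$. A left eigenvector of $P$ with eigenvalue $z\ne1$ annihilates $\Pi$, whence $|z|^\ell\le N^{-\delta+o(1)}$. ∎

Finally, we apply these results to the oscillators of Eq. (1). For many chaotic units, the region where the master stability function is negative lies in a strip of real parts between $s_1>0$ and $s_2<\infty$ [5]. Linear stability of the synchronous state then requires $R\le s_2/s_1$. By Theorem 2, once $\theta$ is fixed close enough to $-1$, whp no coupling strength $\sigma$ makes a large SF network meet this condition. By contrast, the eigenratio at $\theta=0$ stays bounded for every $m\ge2$ [8]. For large $m$ it is close to one, by the Corollary.

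In conclusion, age ordering closes a long feedback loop through the hubs, and this loop carries a weakly damped mode. The mode fixes the eigenratio at $1+(\mathrm{artanh}\,\theta/\pi)^2$ in well connected networks. In every growing SF network with $m\ge2$ studied here, it makes the eigenratio diverge as $\theta\to-1$ after $N\to\infty$. These statements do not contradict the finite size data of Ref. [4], nor do they exclude a gain from moderate asymmetry at small $m$. At fixed $m$ our bound is one-sided and its constant is not optimized. A matching bound, and the extension to nonzero initial attractiveness, remain open.

---

[1] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

[2] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[3] A. E. Motter, C. Zhou, and J. Kurths, Europhys. Lett. **69**, 334 (2005).

[4] D.-U. Hwang, M. Chavez, A. Amann, and S. Boccaletti, Phys. Rev. Lett. **94**, 138701 (2005).

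[5] T. Nishikawa and A. E. Motter, Physica D **224**, 77 (2006).

[6] Y.-F. Lu, M. Zhao, T. Zhou, and B.-H. Wang, Phys. Rev. E **76**, 057103 (2007); arXiv:0708.0863.

[7] T. Nishikawa, J. Sun, and A. E. Motter, Phys. Rev. X **7**, 041044 (2017).

[8] A. Sly and S. Yang, arXiv:2611.00717. For the sequential model with $m\ge2$, they prove that $\alpha\le1-c(m)$ whp.

[9] S. Kwapień and A. Pełczyński, Studia Math. **34**, 43 (1970).

[10] S. Allesina *et al.*, Nat. Commun. **6**, 7842 (2015).

[11] C. Hoffman, M. Kahle, and E. Paquette, Int. Math. Res. Not. **2021**, 8353 (2021).

[12] N. Berger, C. Borgs, J. T. Chayes, and A. Saberi, Ann. Probab. **42**, 1 (2014).

[13] S. Butler, Linear Algebra Appl. **419**, 486 (2006).

[14] R. Lyons, R. Pemantle, and Y. Peres, Probab. Theory Relat. Fields **106**, 249 (1996).

[15] C. Bordenave and Y. Zhu, arXiv:2611.07104.
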